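\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\e{\varepsilon}
\def\vp{\varphi}
\def\oF{\overline{F}}
\def\oQ{\overline{Q}}
\def\ou{\overline{u}}
\def\uu{\underline{u}}
\def\ow{\overline{w}}
\def\uw{\underline{w}}
\def\cM{\mathcal{M}}
\def\lsup{\operatorname{lim\,sup}^{*}}
\def\linf{\operatorname{lim\,inf}_{*}}

\title{Level set equations with curvature and shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study second order geometric equations $u_t=F(x,u,\nabla u,D^2u)$ with an arbitrary continuous dependence on $u$, whose level surfaces may collide and form shocks. We prove a comparison principle for discontinuous solutions which obey Rankine-Hugoniot and Oleinik type conditions. It yields global existence for all continuous initial data and, for generic data, uniqueness and convergence of the vanishing viscosity method. An example shows that uniqueness can fail for exceptional data. We also obtain, for all times, the singular limit of a multi-well Allen-Cahn equation with nonlinear diffusion, in which interfaces with different speeds stick together and separate.
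\end{abstract}

\noindent MSC 2020: 35D40, 35K93, 35L67, 35K57, 53E10.

\noindent Keywords: Level set equation, Mean curvature flow, Shock, Comparison principle, Vanishing viscosity, Allen-Cahn equation

\section{Introduction}

The level set equation
\[
u_t=|\nabla u|\operatorname{div}\Big(\frac{\nabla u}{|\nabla u|}\Big)
\]
expresses that every level surface of $u$ moves by mean curvature. Its global solvability was established by Chen, Giga and Goto \cite{CGG} and by Evans and Spruck \cite{ES}. Their theory reflects the fact that surfaces which obey the same law never meet. The situation changes when the law depends on the level, as in
\begin{equation}\label{model}
u_t=\lambda(u)\,|\nabla u|\operatorname{div}\Big(\frac{\nabla u}{|\nabla u|}\Big),\qquad \lambda>0 .
\end{equation}
A fast level surface may then run into a slow one, so that a jump discontinuity, or shock, emerges from smooth data.

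In this paper, we show how to continue such solutions past both shocks and geometric singularities. We consider the problem
\[
(P)\quad
\begin{cases}
u_t=F(x,u,\nabla u,D^2u)&\text{in } Q:=\T^N\times(0,\infty)\\
u(x,0)=u_0(x)&\text{for } x\in\T^N,
\end{cases}
\]
where $\T^N=\R^N/\mathbb{Z}^N$, $N\ge2$, and we denote by $(P^\e)$, $0<\e<1$, the same problem with $\e\Delta u$ added to the right-hand side. Functions on $\T^N$ are identified with periodic functions on $\R^N$. We write $z=(x,t)$, and $\nabla$, $D^2$ act on $x$ only.

The function $F(x,r,p,X)$ is continuous for $x\in\T^N$, $r\in\R$, $p\neq0$ and symmetric matrices $X$. It is geometric, that is,
\begin{equation}\label{F1}
F(x,r,\theta p,\theta X+\sigma p\otimes p)=\theta F(x,r,p,X),\qquad\theta>0,\ \sigma\in\R .
\end{equation}
For each compact interval $I$ there is a constant $\Lambda>0$ such that, for $r\in I$,
\begin{align}
|F(x,r,p,X)|&\le\Lambda(|p|+|X|),\label{F2}\\
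F(x,r,p,X)-F(y,r,p,Y)&\le\Lambda\big(|x-y||p|+\mu|x-y|^2\big).\label{F3}
\end{align}
Here $|X|$ is the operator norm, and \eqref{F3} is required whenever $\mu\ge0$ and $X\xi\cdot\xi-Y\xi'\cdot\xi'\le\mu|\xi-\xi'|^2$ for all $\xi,\xi'\in\R^N$. This is the usual structure condition. If $F$ does not depend on $x$, it says that $F$ is nondecreasing in $X$. No monotonicity in $r$ is assumed. With $\cM(p,X)=\operatorname{tr}X-|p|^{-2}Xp\cdot p$, a typical example is
\[
F=\lambda(x,r)\cM(p,X)+c(x,r)|p|-b(x,r)\cdot p,
\]
where $\sqrt\lambda$, $c$, $b$ are continuous, and Lipschitz in $x$ locally uniformly in $r$.

Such equations describe the bunching of steps on a growing crystal whose mobility depends on the height $u$. The comparison theorems for viscosity solutions \cite{CGG,CIL,Giga2006} need $F-Cr$ to be nonincreasing in $r$ for some $C$, which for \eqref{model} forces $\lambda$ to be constant. Kruzhkov's theory \cite{Kr} allows shocks but needs a divergence structure. For first order equations $u_t+H(u,\nabla u)=0$, not necessarily geometric, Giga \cite{Giga2002} introduced proper viscosity solutions, whose shocks move with an averaged speed. He proved comparison principles, and the convergence of the vanishing viscosity method under monotonicity assumptions on the evolution or on the data. Related first order formulations are given in \cite{Giga2001,TGO,Br}. A model with both a height dependent mobility and curvature was studied numerically by Tsai and Giga \cite{TG}. To our knowledge, neither a comparison principle nor a convergence theorem has been available once curvature is present, even for \eqref{model}.

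Our notion of solution combines Giga's averaged speed with the testing of sets by smooth surfaces \cite{BSS,Giga2006}; vanishing gradients are handled as in \cite{BG}. In view of the application to phase transitions, we let the solution take its values in a closed set $Z\subset\R$. Put
\[
\oF(x,k,l,p,X)=\int_0^1F(x,k+\theta(l-k),p,X)\,d\theta,
\]
and, for $k\in Z$, let $k_-=\sup\{r\in Z:r<k\}$ and $k_+=\inf\{r\in Z:r>k\}$. For $Z=\R$ we have $k_\pm=k$.

\begin{defn}\label{def}
A bounded upper semicontinuous function $u:\oQ\to Z$ is a $Z$-sub-solution if the following holds. Let $z_0=(x_0,t_0)\in Q$ and $k\in Z$, $k\le u(z_0)$. Let $\psi$ be smooth, with $\psi(z_0)=0$ and $\psi\ge0$ on $\{u\ge k\}$ near $z_0$. Then, at $z_0$,
\begin{align}
\psi_t&\le\oF(x_0,k_-,u(z_0),\nabla\psi,D^2\psi)&&\text{if }\nabla\psi\neq0,\label{sub1}\\
\psi_t&\le0&&\text{if }\nabla\psi=0\text{ and }D^2\psi=0.\label{sub2}
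\end{align}
A bounded lower semicontinuous function $v:\oQ\to Z$ is a $Z$-super-solution if, whenever $l\in Z$, $l\ge v(z_0)$, $\psi(z_0)=0$ and $\psi\le0$ on $\{v\le l\}$ near $z_0$, we have $\psi_t\ge\oF(x_0,v(z_0),l_+,\nabla\psi,D^2\psi)$ in the first case and $\psi_t\ge0$ in the second. A function $u$ is a $Z$-solution if its semicontinuous envelopes $u^*$ and $u_*$ are a $Z$-sub-solution and a $Z$-super-solution, respectively.
\end{defn}

If $\nabla\psi(z_0)\ne0$, then $u<k$ somewhere, so that $k_-$ in \eqref{sub1} is finite. When $Z=\R$ we speak of \emph{entropy} sub-solutions, super-solutions and solutions. Our first result is the comparison principle.

\begin{thm}\label{thm_comp}
Let $u$ be a $Z$-sub-solution and $v$ a $Z$-super-solution. Suppose that, for some $\rho_0>0$,
\begin{equation}\label{init}
u(x,0)\le v(y,0)\quad\text{whenever }|x-y|<\rho_0 .
\end{equation}
Then $u\le v$ in $\oQ$.
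\end{thm}

The difficulty specific to second order equations is that level surfaces which meet at a point share their normal, but not their curvature, whereas the speed of a shock involves all of them. We overcome it by comparing finitely many levels simultaneously, and by moving the contact point to a place where the regularized level surfaces which meet also have the same curvature.

We turn to the initial value problem. A function $u$ has the initial value $u_0$ if $u^*=u_*=u_0$ at $t=0$. A solution of $(P^\e)$ is a bounded function with initial value $u_0$ whose envelopes are a viscosity sub-solution and super-solution in the usual sense, with $F^*$ and $F_*$ used at $p=0$. Such solutions exist by Lemma \ref{lem_visc}; their uniqueness is not needed. We write $\lsup u^\e(z)=\limsup_{\e\to0,\,z'\to z}u^\e(z')$ and define $\linf$ likewise \cite{BP}.

\begin{thm}\label{thm_visc}
Let $u_0\in C(\T^N)$.
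\begin{enumerate}[label=(\roman*)]
\item There are entropy solutions $u^-\le u^+$ with initial value $u_0$, lower and upper semicontinuous respectively, which are extremal: every entropy sub-solution with $u(\cdot,0)\le u_0$ lies below $u^+$, and every entropy super-solution with $v(\cdot,0)\ge u_0$ lies above $u^-$.
\item Any solutions $u^\e$ of $(P^\e)$ satisfy $u^-\le\linf u^\e\le\lsup u^\e\le u^+$.
\item Call $u_0$ regular if $u^-=u^+$ a.e. Then $u_0+c$ is regular for all but countably many $c\in\R$, and the regular functions form a dense $G_\delta$ subset of $C(\T^N)$.
\end{enumerate}
In particular, for regular $u_0$ the entropy solution is unique up to a null set, and $u^\e$ converges to it a.e.\ in $Q$ as $\e\downarrow0$.
\end{thm}

Our last result concerns the Allen-Cahn equation with nonlinear diffusion
\[
(AC^\e)\qquad u_t=\Delta\vp(u)+\frac1{\e^2}f(u)\quad\text{in }Q,\qquad u(\cdot,0)=u_0\in C^3(\T^N).
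\]
Here $\vp$ and $f$ are smooth, $\inf\vp'>0$, and the zeros of $f$ are exactly $\alpha_0<\beta_1<\alpha_1<\dots<\beta_n<\alpha_n$, with
\[
f'(\alpha_i)<0\quad(0\le i\le n),\qquad\int_{\alpha_{i-1}}^{\alpha_i}\vp'(s)f(s)\,ds=0\quad(1\le i\le n).
\]
The classical solution is global and, by the maximum principle, bounded uniformly in $\e$. Define
\begin{equation}\label{WM}
W(s)=-\int_{\alpha_0}^s\vp'f,\qquad M(s)=\int_{\alpha_0}^s\sqrt{2W},\qquad m_i=M(\alpha_i),\qquad\lambda=\vp'\circ M^{-1}.
\end{equation}
The potential $W$ is nonnegative and vanishes exactly at the wells $\alpha_i$. With $\beta_0=-\infty$ and $\beta_{n+1}=\infty$, we set $\lceil s\rceil=m_i$ for $\beta_i\le s<\beta_{i+1}$ and $\lfloor s\rfloor=m_i$ for $\beta_i<s\le\beta_{i+1}$.

For linear diffusion and two wells, the global convergence to mean curvature flow is due to Evans, Soner and Souganidis \cite{ESS}; see \cite{BS} for a general method and \cite{Je} for potentials with infinitely many wells. For nonlinear diffusion and two wells, El Kettani, Funaki, Hilhorst, Park and Sethuraman \cite{EFHPS} identified the speed of the limit flow and proved convergence as long as it is smooth. With three or more wells the interfaces have different speeds in general, and they may collide.

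\begin{thm}\label{thm_AC}
Let $u^\e$ solve $(AC^\e)$. Consider equation \eqref{model} with $\lambda$ as in \eqref{WM}, and let $Z=\{m_0,\dots,m_n\}$.
\begin{enumerate}[label=(\roman*)]
\item There are $Z$-solutions $w^-\le w^+$ such that $w^+$ is the largest $Z$-sub-solution equal to $\lceil u_0\rceil$ at $t=0$, and $w^-$ is the smallest $Z$-super-solution equal to $\lfloor u_0\rfloor$ at $t=0$.
\item The set $\Gamma=\{w^-<w^+\}$ is closed. On each connected component of $Q\setminus\Gamma$ we have $w^\pm=m_i$ for some $i$, and $u^\e\to\alpha_i$ locally uniformly there.
\item For all but countably many $c\in\R$, the set $\Gamma$ associated with $u_0+c$ has measure zero.
\end{enumerate}
\end{thm}

\begin{rmk}
Under \eqref{F1}--\eqref{F3}, the exceptional data in Theorem \ref{thm_visc} cannot be excluded, and \eqref{init} cannot be weakened to $u(\cdot,0)\le v(\cdot,0)$, even for Lipschitz data; see the Appendix. We do not know whether exceptional continuous data exist for the particular equation \eqref{model}.
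\end{rmk}

Section \ref{sec_formal} explains Definition \ref{def} by a formal computation, on which the proofs do not depend. Theorem \ref{thm_comp} is proved in Section \ref{sec_comp}. Section \ref{sec_visc} treats the vanishing viscosity limit and proves Theorem \ref{thm_visc}. Section \ref{sec_AC} deals with $(AC^\e)$ and proves Theorem \ref{thm_AC}. The Appendix contains the example of non-uniqueness.

\section{Formal derivation of the shock conditions}\label{sec_formal}

Shocks are easily seen in the radial case. For $u=U(\sigma,t)$ with $\sigma=|x|^2/2$, equation \eqref{model} becomes the conservation law $U_t=(N-1)\lambda(U)U_\sigma$.

For a general shock between two values $k<l$, let $d$ be the signed distance to it, positive on the side of $l$. We insert $u^\e\simeq q(d/\e)$ in $(P^\e)$. By \eqref{F1}, the terms of order $\e^{-1}$ give $q''=(d_t-F(x,q,\nabla d,D^2d))\,q'$, so that
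\[
q'=S(q),\qquad S(r)=\int_k^r\big(d_t-F(x,s,\nabla d,D^2d)\big)\,ds .
\]
An increasing transition from $k$ to $l$ needs $S(l)=0$ and $S\ge0$ on $[k,l]$. Omitting the other arguments of $\oF$, we obtain
\begin{equation}\label{RH}
d_t=\oF(k,l),\qquad \oF(k,r)\le d_t\le\oF(r,l)\quad\text{for }k<r<l .
\end{equation}
These are the analogues of the Rankine-Hugoniot and Oleinik conditions. The upper and the lower bound for $d_t$ are the two halves of Definition \ref{def}.

For $(AC^\e)$ and a transition from $\alpha_k$ to $\alpha_l$, we look for a profile with $\vp(q)'=\sqrt{2(W+\e G)(q)}$. The terms of order $\e^{-2}$ cancel, and those of order $\e^{-1}$ give
\[
G'(s)=\sqrt{2W(s)}\,\big(d_t-\vp'(s)\Delta d\big).
\]
We need $G(\alpha_k)=G(\alpha_l)=0$. The condition $W+\e G\ge0$ now restricts the sign of $G$ only at the intermediate wells. In the variable $r=M(s)$ we find \eqref{RH} for a jump from $m_k$ to $m_l$, with $r$ restricted to $Z$. In particular,
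\begin{equation}\label{lkl}
d_t=\lambda_{kl}\Delta d,\qquad
\lambda_{kl}=\frac1{m_l-m_k}\int_{m_k}^{m_l}\lambda(r)\,dr=\frac{\int_{\alpha_k}^{\alpha_l}\vp'\sqrt W}{\int_{\alpha_k}^{\alpha_l}\sqrt W}.
\end{equation}
For two wells this is the constant of \cite{EFHPS}. For three wells, the two interfaces can travel together only where $(\lambda_{12}-\lambda_{01})\Delta d\ge0$. They separate where the mean curvature has the opposite sign.

\section{Comparison principle}\label{sec_comp}

We first regularize the level sets and transfer the inequalities of Definition \ref{def} to the regularizations. Theorem \ref{thm_comp} is then proved in Section \ref{sec_comp_proof}. Throughout, $I$ is a compact interval containing the values of $u$ and $v$, and $\Lambda$ is the corresponding constant.

\subsection{Regularization of the level sets}

We say that a function is twice differentiable at a point if it has a second order Taylor expansion there. We use two classical facts about a locally semiconcave function $\Phi$; see \cite[Theorem A.2 and Lemma A.3]{CIL}. By Alexandrov's theorem, $\Phi$ is twice differentiable a.e. By Jensen's lemma, if $\Phi$ has a strict local minimum at some point and $\sigma>0$, then the points within distance $\sigma$ of it at which $\Phi+\langle\xi,\cdot\rangle$ has a local minimum for some $|\xi|\le\sigma$ form a set of positive measure.

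\begin{lem}\label{lem_null}
Given finitely many locally semiconcave functions on $\R^{N+1}$, there is a null set $\mathcal N$ such that, at each point outside $\mathcal N$, all of them are twice differentiable, and any two which take the same value have the same second order expansion.
\end{lem}

\begin{proof}
Remove the points where one of the functions is not twice differentiable. For each pair, also remove the points of their coincidence set which are not density points of that set. At a remaining coincidence point, the difference of the two Taylor polynomials is $o(|\xi|^2)$ as $\xi\to0$ in a set of density one. It therefore vanishes.
\end{proof}

For $K>0$ and a closed set $E\subset\R^N\times[0,\infty)$, define on $\R^{N+1}$
\[
\Theta(x,t)=|x|^4+Kt^2,\qquad d_E(z)=\min\Big\{1,\inf_{z'\in E}\Theta(z-z')\Big\}.
\]
Locally, $d_E$ is an infimum of functions with uniformly bounded second derivatives, so it is locally semiconcave. If $d_E(z)<1$, the infimum is attained, and we call any minimizer a nearest point.

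\begin{lem}\label{lem_jet}
\begin{enumerate}[label=(\roman*)]
\item Let $k\in Z$ and $E=\{u\ge k\}$. Suppose that $d_E$ is twice differentiable at $z=(x,t)$, that $d_E(z)<1$, and that $z'=(x',t')$ is a nearest point with $t'>0$. Then $(c,p,X)=-(\partial_td_E,\nabla d_E,D^2d_E)(z)$ satisfies
\[
p=4|x'-x|^2(x'-x),\qquad X\ge-12\,\mathrm{Id},\qquad c\le16\Lambda|x'-x|^2,
\]
and $c\le\oF(x',k_-,u(z'),p,X)$ if $p\ne0$.
\item Let $l\in Z$ and $H=\{v\le l\}$. Under the same hypotheses on $d_H$ at $\zeta=(y,s)$, with nearest point $\zeta'=(y',s')$, the triple $(c',p',Y)=(\partial_td_H,\nabla d_H,D^2d_H)(\zeta)$ satisfies
\[
p'=4|y-y'|^2(y-y'),\qquad Y\le12\,\mathrm{Id},\qquad c'\ge-16\Lambda|y-y'|^2,
\]
and $c'\ge\oF(y',v(\zeta'),l_+,p',Y)$ if $p'\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $d_E\le\Theta(\cdot-z')$ with equality at $z$, and $|x-x'|<1$. This gives the statements on $p$ and $X$, as well as $c=-\Theta_t(z-z')$. The function $\psi=\Theta(z-\cdot)-\Theta(z-z')$ is nonnegative on $E$. At $z'$ it vanishes, and $\psi_t=c$, $|\nabla\psi|=4|x-x'|^3$, $|D^2\psi|=12|x-x'|^2$. The first bound for $c$ follows from \eqref{sub1} and \eqref{F2} if $x\neq x'$, and from \eqref{sub2} otherwise.

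Let $P(\xi)$ be the second order Taylor polynomial of $d_E(z+\xi)-d_E(z)$, $\xi\in\R^{N+1}$. If $z'+\xi\in E$, then $d_E(z+\xi)\le\Theta(z-z')=d_E(z)$. Hence, for each $\sigma>0$, the function $\psi(z'+\xi)=-P(\xi)+\sigma|\xi|^2$ is nonnegative on $E$ near $z'$. We apply \eqref{sub1} and let $\sigma\downarrow0$. This proves (i). For (ii), change the signs of the test functions.
\end{proof}

\subsection{Proof of Theorem \ref{thm_comp}}\label{sec_comp_proof}

Suppose that $u(\bar z)>v(\bar z)$ at some point $\bar z=(\bar x,T)$. By \eqref{init}, $T>0$.

\vskip .1cm
{\it Step 1. Choice of the constants and of the levels.} Put
\[
\rho=\min\{1,\rho_0/6\},\qquad\delta=\rho^4/2,\qquad L=120\Lambda,\qquad\delta_0=\delta e^{-LT}(T+1)^{-2}.
\]
Let $\omega$ be a modulus of continuity of $F$ with respect to $r\in I$, uniform on the compact set
\begin{equation}\label{compact}
x\in\T^N,\qquad4\big(\delta_0/(32\Lambda)\big)^{3/2}\le|p|\le4,\qquad|X|\le12 .
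\end{equation}
Fix $\eta>0$ with $\omega(2\eta)<\delta_0$.

Let $r_0<\dots<r_J$ consist of $u(\bar z)$, $v(\bar z)$, and the least and greatest elements of each nonempty set $Z\cap I\cap[j\eta,(j+1)\eta]$, $j\in\mathbb Z$. Then $u$ and $v$ take values in $[r_0,r_J]$, and for $1\le i\le J$
\begin{equation}\label{mesh}
r_i-r_{i-1}\le\eta\quad\text{or}\quad Z\cap(r_{i-1},r_i)=\emptyset .
\end{equation}
Define the closed sets $E_i=\{u\ge r_i\}$ and $H_i=\{v\le r_{i-1}\}$. By \eqref{init} and compactness, there is $\tau>0$ such that
\begin{equation}\label{tau}
(x,t)\in E_i,\quad(y,s)\in H_i,\quad t,s\le4\tau\quad\Longrightarrow\quad|x-y|>\rho_0/2 .
\end{equation}
We take $K=\rho^4/\tau^2$ and write $d_i=d_{E_i}$, $e_i=d_{H_i}$. Note that $d_i$ is nondecreasing and $e_i$ is nonincreasing in $i$. Let $\mathcal N$ be the null set of Lemma \ref{lem_null} for these functions.

\vskip .1cm
{\it Step 2. Doubling of the variables.} For $z=(x,t)$ with $t<T+1$ and $\zeta=(y,s)$, set
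\[
\Psi(z,\zeta)=\min_{1\le i\le J}\{d_i(z)+e_i(\zeta)\}+\Theta(z-\zeta),\qquad
\Phi=e^{Lt}\Psi+\frac{\delta}{T+1-t}.
\]
Suppose that $\Psi(z,\zeta)<\rho^4$. Take a minimizing index $i$ and points $z'\in E_i$, $\zeta'\in H_i$ nearest to $z$, $\zeta$. Consecutive points of the chain $z',z,\zeta,\zeta'$ differ by less than $\rho$ in space and less than $\tau$ in time. As $3\rho\le\rho_0/2$, it follows from \eqref{tau} that $z'$ or $\zeta'$ has a time coordinate larger than $4\tau$. Hence
\begin{equation}\label{positive}
\text{the time coordinates of } z',z,\zeta,\zeta'\text{ are all larger than }\tau .
\end{equation}

We have $\bar z\in E_i\cap H_i$ when $r_i=u(\bar z)$, so $\Phi(\bar z,\bar z)=\delta$. On the set $\{t\ge0,\ \Phi\le\delta\}$ we have $t\le T$ and $\Psi\le\delta<\rho^4$, and thus $t>\tau$. This set is compact modulo periodicity. Therefore $\Phi$ has a local minimum at one of its points $(\hat z,\hat\zeta)$.

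We apply Jensen's lemma to the locally semiconcave function $\Phi+|z-\hat z|^4+|\zeta-\hat\zeta|^4$. It provides a sequence of points $(z,\zeta)\to(\hat z,\hat\zeta)$ with $z,\zeta\notin\mathcal N$ and $\Psi(z,\zeta)<\rho^4$. Each is a local minimum point of $\Phi$ plus a smooth function whose first and second derivatives at that point are $o(1)$. We suppress the index of the sequence.

\vskip .1cm
{\it Step 3. The same levels meet in $u$ and in $v$.} Let $i$ be a minimizing index at $(z,\zeta)$, and put
\[
a=\min\{j:e_j(\zeta)=e_i(\zeta)\}\le i,\qquad b=\max\{j:d_j(z)=d_i(z)\}\ge i .
\]
For $i\le j\le b$ we have $d_j(z)=d_i(z)$ and $e_j(\zeta)\le e_i(\zeta)$. For $a\le j\le i$ we have $e_j(\zeta)=e_i(\zeta)$ and $d_j(z)\le d_i(z)$. Since $i$ is minimizing, these inequalities are equalities. Thus $a$ is also minimizing, and
\[
d_a(z)=d_b(z),\qquad e_a(\zeta)=e_b(\zeta).
\]
By Lemma \ref{lem_null}, $e_a$ and $e_b$ have the same second order expansion at $\zeta$.

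Let $z'=(x',t')$ be a point of $E_b$ nearest to $z$. As $E_b\subset E_a$, it is also a nearest point in $E_a$. If $b<J$, then $z'\notin E_{b+1}$ by the maximality of $b$. Likewise, a point $\zeta'=(y',s')$ of $H_a$ nearest to $\zeta$ is also nearest in $H_b$, and $\zeta'\notin H_{a-1}$ if $a>1$. Set
\[
k=(r_a)_-,\qquad l=u(z'),\qquad k'=v(\zeta'),\qquad l'=(r_{b-1})_+ .
\]
By \eqref{mesh}, both $k$ and $k'$ are within $\eta$ of $r_{a-1}$, and both $l$ and $l'$ are within $\eta$ of $r_b$. So these four numbers, which belong to $I$, satisfy
\begin{equation}\label{ends}
|k-k'|\le2\eta,\qquad|l-l'|\le2\eta .
\end{equation}

\vskip .1cm
{\it Step 4. Conclusion.} In view of \eqref{positive}, Lemma \ref{lem_jet} applies to $d_a$ at $z$ and to $e_b$ at $\zeta$. Let $(c,p,X)$ and $(c',p',Y)$ be the corresponding triples, and let $h=x-y$, so that $|h|<1$. The local minimum of Step 2 persists if we replace the minimum over $i$ in $\Psi$ by $d_a(z)+e_a(\zeta)$. We write its first and second order conditions, and use that $e_a$ and $e_b$ have the same expansion:
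\begin{gather}
c-c'\ge L|h|^4+\delta_0-o(1),\qquad p=4|h|^2h+o(1),\qquad p'=4|h|^2h+o(1),\label{first}\\
X\xi\cdot\xi-Y\xi'\cdot\xi'\le12|h|^2|\xi-\xi'|^2+o(1)(|\xi|^2+|\xi'|^2)\qquad\text{for }\xi,\xi'\in\R^N.\label{second}
\end{gather}
The inequality for $c-c'$ is obtained by applying $\partial_t+\partial_s$ and using $\Psi\ge|h|^4$.

By \eqref{first} and Lemma \ref{lem_jet}, $x'-x=h+o(1)$ and $y-y'=h+o(1)$. Hence $x'-y'=3h+o(1)$ and
\[
\delta_0\le c-c'+o(1)\le32\Lambda|h|^2+o(1).
\]
In particular $p$ and $p'$ stay away from zero, so that
\[
c-c'\le\oF(x',k,l,p,X)-\oF(y',k',l',p',Y).
\]
Moreover $X\ge-12\,\mathrm{Id}$, $Y\le12\,\mathrm{Id}$ and, by \eqref{second}, $X\le Y+o(1)\mathrm{Id}$. We may thus pass to the limit along a subsequence, keeping the same letters for the limits. Then $p=p'=4|h|^2h$, and $(y',p,Y)$ belongs to the set \eqref{compact}. From \eqref{ends}, and from \eqref{F3} with $\mu=12|h|^2$, we obtain
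\begin{align*}
L|h|^4+\delta_0&\le\oF(x',k,l,p,X)-\oF(y',k,l,p,Y)+\omega(2\eta)\\
&\le\Lambda(12|h|^4+108|h|^4)+\omega(2\eta).
\end{align*}
This contradicts the choice of $L$ and $\eta$. \hfill\qed

\section{Vanishing viscosity limit}\label{sec_visc}

We show that the upper and lower limits of viscous solutions satisfy Definition \ref{def}, and then deduce Theorem \ref{thm_visc} from the comparison principle. From now on, a family $(u^\e)$ may be indexed by any subset of $(0,1)$ which accumulates at $0$.

\subsection{The viscous problem}

\begin{lem}\label{lem_visc}
Let $u_0\in C(\T^N)$. Problem $(P^\e)$ has a solution. Any solutions $u^\e$ satisfy $\min u_0\le u^\e\le\max u_0$, and $\lsup u^\e=\linf u^\e=u_0$ at $t=0$.
\end{lem}

\begin{proof}
Let $g\ge u_0$ be smooth and $C_g=\Lambda(\|\nabla g\|_\infty+\|D^2g\|_\infty)+\|\Delta g\|_\infty$, where $\Lambda$ corresponds to a neighborhood of the range of $u^\e$. If $(u^\e)^*-g-C_gt-\delta/(T-t)$ had a positive maximum on $\{0\le t<T\}$ for some $\delta,T>0$, the viscosity inequality and \eqref{F2} would give $C_g+\delta/T^2\le C_g$. Thus $u^\e\le g+C_gt$, and there is a symmetric lower bound. Constant functions $g$ give the stated bounds, so $\Lambda$ can be chosen independently of $\e$. The assertion at $t=0$ follows by letting $g\to u_0$.

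For the existence, take smooth $g_j\ge u_0$ converging uniformly to $u_0$, and $C_j\ge C_{g_j}$ with $C_j\to\infty$. Then $\min\{\max u_0,\inf_j(g_j+C_jt)\}$ is a continuous viscosity super-solution which lies above $u_0$ and equals $u_0$ at $t=0$. There is a similar sub-solution below $u_0$. Perron's method \cite[Section 2.4]{Giga2006} produces, between an ordered sub- and super-solution, a function whose envelopes are a sub- and a super-solution. This uses only degenerate ellipticity, which follows from \eqref{F3}.
\end{proof}

\subsection{Passage to the limit}

In the next proof we change the unknown by means of a one-dimensional profile, in the spirit of \cite{BBS}. The profile depends on the test function.

\begin{lem}\label{lem_limit}
Let $u^\e$ be uniformly bounded, upper semicontinuous viscosity sub-solutions of the equation in $(P^\e)$. Then $\ou=\lsup u^\e$ is an entropy sub-solution. The analogous statement holds for super-solutions.
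\end{lem}

\begin{proof}
The second statement follows from the first on replacing $u$ by $-u$ and $F$ by $-F(x,-r,-p,-X)$. Let $z_0,k,\psi$ be as in Definition \ref{def} and $l=\ou(z_0)$. Adding $|z-z_0|^4$ to $\psi$, we may assume that $\psi\ge|z-z_0|^4$ on $\{\ou\ge k\}$ near $z_0$. Suppose first that \eqref{sub1} fails. By \eqref{F1} we may assume that $|\nabla\psi(z_0)|=1$.

\vskip .1cm
{\it Step 1. Construction of the profile.} Choose $\delta,\eta>0$ so small that
\[
\gamma(r)=\psi_t(z_0)-F(x_0,r,\nabla\psi(z_0),D^2\psi(z_0))-2\delta
\]
has a positive integral over $[k',l']$ whenever $k-\eta\le k'<k$ and $l\le l'\le l+\eta$. Let $D\subset Q$ be a closed ball with center $z_0$ and radius $\varrho$, so small that in $D$ we have $\ou<l+\eta$, $\nabla\psi\neq0$ and
\begin{equation}\label{strict}
\psi_t-F(x,r,\nabla\psi,D^2\psi)-\gamma(r)|\nabla\psi|^2\ge\delta\qquad\text{for }k-\eta\le r\le l+\eta .
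\end{equation}
On the compact set $\partial D\cap\{\psi\le\varrho^4/2\}$ we have $\ou<k$. Hence there is $k_0\in[k-\eta,k)$ such that, for small $\e$,
\begin{equation}\label{bdry}
u^\e<k_0\quad\text{on }\partial D\cap\{\psi\le\varrho^4/2\},\qquad u^\e<l+\eta\quad\text{in }D .
\end{equation}
Let $k_1$ be the largest minimum point of $r\mapsto\int_{k_0}^r\gamma$ on $[k_0,l+\eta]$. Then $k_1<l$, and $S(r)=\int_{k_1}^r\gamma$ is positive on $(k_1,l+\eta]$. Define
\[
R(r)=-\int_r^{l+\eta}\frac{ds}{S(s)}\quad\text{for }k_1<r<l+\eta,\qquad R(r)=-\infty\quad\text{for }r\le k_1 .
\]
As $S\in C^1$ and $S(k_1)=0$, the function $R$ maps $(k_1,l+\eta)$ increasingly onto $(-\infty,0)$. Its inverse $q$ is of class $C^2$, with $q'=S(q)>0$ and $q''=\gamma(q)q'$.

\vskip .1cm
{\it Step 2. The contact point.} The upper semicontinuous function $\e R(u^\e)-\psi$ attains its maximum $\mu_\e$ over $D$ at some point $z_\e=(x_\e,t_\e)$. Along a sequence $\e\to0$ there are points tending to $z_0$ at which $u^\e$ tends to $l>k_1$. Along this sequence $\mu_\e\ge-o(1)$. By \eqref{bdry}, the function is at most $-\varrho^4/2$ on $\partial D$. So $z_\e$ is an interior point, and $r_\e=u^\e(z_\e)$ belongs to $(k_1,l+\eta)$. Consequently $w=q((\psi+\mu_\e)/\e)$ is defined near $z_\e$ and touches $u^\e$ from above there. We write the viscosity inequality for $w$, use \eqref{F1} and divide by $q'/\e$. At $z_\e$ this gives
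\[
\psi_t\le F(x_\e,r_\e,\nabla\psi,D^2\psi)+\gamma(r_\e)|\nabla\psi|^2+\e\Delta\psi,
\]
which contradicts \eqref{strict} for small $\e$.

\vskip .1cm
{\it Step 3. Vanishing gradient.} Suppose that \eqref{sub2} fails. Take $\gamma\equiv1$, $\eta=1$ and $2\delta=\psi_t(z_0)$. On a small ball $D$, \eqref{strict} holds with $F$ replaced by $\Lambda(|\nabla\psi|+|D^2\psi|)$. We construct $w$ and $z_\e$ as before. At $z_\e$ we have
\[
F^*(x_\e,r_\e,\nabla w,D^2w)\le\frac{q'}{\e}\Lambda(|\nabla\psi|+|D^2\psi|).
\]
This follows from \eqref{F1} and \eqref{F2} if $\nabla\psi(z_\e)\neq0$, and from \eqref{F2} and $D^2w=\e^{-1}q'D^2\psi$ otherwise. We reach the same contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm_visc}}\label{sec_visc_proof}

{\it Step 1. The extremal functions.} For $c\in\R$, let $u^{\e,c}$ solve $(P^\e)$ with initial value $u_0+c$, and put $\ou^c=\lsup u^{\e,c}$, $\uu^c=\linf u^{\e,c}$. By Lemmas \ref{lem_visc} and \ref{lem_limit}, these are an entropy sub- and super-solution, equal to $u_0+c$ at $t=0$. Since $u_0$ is uniformly continuous, Theorem \ref{thm_comp} gives
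\begin{equation}\label{order}
\uu^c\le\ou^c\le\uu^{c'}\qquad\text{for }c<c' .
\end{equation}
Define $u^+=\inf_{c>0}\ou^c$ and $u^-=\sup_{c<0}\uu^c$. They are upper and lower semicontinuous respectively, and $u^-\le u^+$ with $u^\pm(\cdot,0)=u_0$. Hence both have the initial value $u_0$. By Theorem \ref{thm_comp}, an entropy sub-solution with $u(\cdot,0)\le u_0$ lies below $\uu^c$ for every $c>0$, and thus below $u^+$. Super-solutions are treated in the same way. Together with Lemmas \ref{lem_visc} and \ref{lem_limit}, this proves (ii).

\vskip .1cm
{\it Step 2. The extremal functions are solutions.} For $j\ge1$ we have $u^+\le\uu^{1/j}\le\ou^{1/j}\le\uu^{2/j}$. The first of these functions is upper semicontinuous and the last is lower semicontinuous. By compactness, we can therefore choose $\e_j\downarrow0$ such that $u_j=u^{\e_j,1/j}$ satisfies
\begin{equation}\label{diag}
u^+-1/j\le u_j\le\uu^{2/j}+1/j\le\ou^{2/j}+1/j\qquad\text{on }\T^N\times[1/j,j].
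\end{equation}
The upper semicontinuous functions $\ou^{2/j}$ decrease to $u^+$. It follows that $\lsup u_j=u^+$ and $\linf u_j=(u^+)_*$ in $Q$. By Lemma \ref{lem_limit}, $u^+$ is an entropy solution. The same argument applies to $u^-$, and (i) is proved.

\vskip .1cm
{\it Step 3. Generic uniqueness.} Write $u^\pm[g]$ for the extremal solutions with initial value $g$, and $\mathcal I^\pm(g)=\int_Qe^{-t}u^\pm[g]\,dxdt$. Theorem \ref{thm_comp} gives $u^+[u_0+c]\le u^-[u_0+c']$ for $c<c'$. Thus the open intervals $(\mathcal I^-(u_0+c),\mathcal I^+(u_0+c))$ are pairwise disjoint, and all but countably many are empty. This proves the first part of (iii), and the density.

If $\|g-u_0\|_\infty<c$, then $u^+[g]\le\ou^c$, and $\ou^c$ decreases to $u^+[u_0]$ as $c\downarrow0$. So $\mathcal I^+$ is upper semicontinuous on $C(\T^N)$. Similarly $\mathcal I^-$ is lower semicontinuous. The regular functions are the zeros of $\mathcal I^+-\mathcal I^-\ge0$, and hence form a $G_\delta$ set. \hfill\qed

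\section{Singular limit of the multi-well Allen-Cahn equation}\label{sec_AC}

In this section $F=\lambda(r)\cM(p,X)$ and $Z=\{m_0,\dots,m_n\}$. We let $(u^\e)$ be any uniformly bounded family of solutions of the equation in $(AC^\e)$, and define in $Q$
\[
\ou=\lsup u^\e,\qquad\uu=\linf u^\e,\qquad\ow=\lceil\ou\rceil,\qquad\uw=\lfloor\uu\rfloor .
\]
The function $\ow$ is upper semicontinuous and $\uw$ is lower semicontinuous. We state only the upper estimates. The lower ones follow because $-u^\e$ solves an equation of the same type.

\subsection{Generation of the interfaces}

\begin{lem}\label{lem_gen}
Let $0\le k\le n$, $\alpha_k<s_0<\beta_{k+1}$ and $R>0$. For all small $\e$, independently of $(x_0,t_0)\in\oQ$,
\[
u^\e(\cdot,t_0)\le s_0\ \text{ in }B_R(x_0)\quad\Longrightarrow\quad u^\e(x_0,t_0+\e^{3/2})\le\alpha_k+\e .
\]
\end{lem}

\begin{proof}
Let $Y'=f(Y)$, $Y(0)=s_0$. Since $f<0$ on $(\alpha_k,s_0]$ and $f'(\alpha_k)<0$, $Y$ tends to $\alpha_k$ exponentially fast. The function $y=\vp(u^\e)-\vp(Y((t-t_0)/\e^2))$ satisfies
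\[
y_t=\vp'(u^\e)\Delta y+\e^{-2}\big[(\vp'f)(u^\e)-(\vp'f)(Y)\big]=\vp'(u^\e)\Delta y+\e^{-2}b(x,t)y,
\]
where $b$ is bounded independently of $\e$. Put
\[
\overline y=C\exp\Big(\frac{C(t-t_0)}{\e^2}+\frac{\sqrt{\e^2+|x-x_0|^2}-R}{\e}\Big).
\]
Then $\Delta\overline y\le(N+1)\e^{-2}\overline y$. For a large $C$ independent of $\e$, $\overline y$ is a super-solution of this linear equation on $\R^N$, and $y\le\overline y$ at $t=t_0$. Hence $y(x_0,t_0+\e^{3/2})\le C\exp(C\e^{-1/2}+1-R/\e)$. Both this bound and $Y(\e^{-1/2})-\alpha_k$ are $o(\e)$.
\end{proof}

If $\ow\le m_k$ on a compact set $A\subset Q$, then $u^\e\le s_0$ in a fixed neighborhood of $A$, for some $s_0<\beta_{k+1}$ and small $\e$. Lemma \ref{lem_gen} then yields
\begin{equation}\label{improve}
\ow\le m_k\ \text{ on }A\quad\Longrightarrow\quad u^\e\le\alpha_k+\e\ \text{ on }A\text{ for small }\e .
\end{equation}
The sets $\{\ow\le m_k\}$ are open. Thus \eqref{improve} and its lower counterpart give
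\begin{equation}\label{sandwich}
\uw\le M(\uu)\le M(\ou)\le\ow\qquad\text{in }Q .
\end{equation}

\subsection{Construction of super-solutions}

The standing wave between two neighboring wells satisfies $\vp(q)'=\sqrt{2W(q)}$; see \cite[Section 2]{EFHPS}. Perturbing such a first integral is a known way to obtain barriers, used for instance in \cite{Sa}. Here it provides a single profile which crosses several wells.

Let $D=\overline B\times[t_1,t_2]\subset\oQ$, where $B$ is a ball, and let $\partial_pD$ be its parabolic boundary. We put $\alpha_{n+1}=\infty$.

\begin{lem}\label{lem_barrier}
Let $0\le k<l\le n$ and $\alpha_l<\theta<\alpha_{l+1}$. Let $G\in C^1([\alpha_k,\theta])$ satisfy $G(\alpha_k)<0$ and $G(\alpha_i)>0$ for $k<i\le l$. Let $d\in C(D)$ be smooth with $|\nabla d|=1$ near $\{d=0\}$, and assume that
\begin{equation}\label{Gineq}
\sqrt{2W(s)}\,\big(d_t-\vp'(s)\Delta d\big)>G'(s)\qquad\text{on }\{d=0\},\text{ for }\alpha_k\le s\le\theta .
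\end{equation}
Suppose that, for small $\e$, $u^\e<\theta$ in $D$ and $u^\e\le\alpha_k+\e$ on $\partial_pD\cap\{d\le0\}$. Then $\ou\le\alpha_k$ at the interior points of $D$ where $d<0$.
\end{lem}

\begin{proof}
We denote by $c,C$ positive constants independent of $\e$, and take $\e$ small.

\vskip .1cm
{\it Step 1. The profile.} Let $P=W+\e G$. Fix $\eta>0$ such that $G\le-c$ and $W'(s)\ge c(s-\alpha_k)$ on $[\alpha_k,\alpha_k+\eta]$. On $[\alpha_k+\eta,\theta]$ we have $P\ge c\e$, because $G$ is positive at the zeros of $W$ in this interval. As $P(\alpha_k)<0$, the function $P$ has a largest zero $s_\e$, which lies in $(\alpha_k,\alpha_k+\eta)$. From $W(s_\e)=-\e G(s_\e)$ we get
\[
c\sqrt\e\le s_\e-\alpha_k\le C\sqrt\e,\qquad f(s_\e)<0 .
\]
Hence $P'\ge c\sqrt\e$ and $P(s)\ge c\sqrt\e\,(s-s_\e)$ on $[s_\e,\alpha_k+\eta]$. It follows that
\[
\ell_\e:=\int_{s_\e}^\theta\frac{\vp'(s)}{\sqrt{2P(s)}}\,ds\le C\e^{-1/2}.
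\]
Define $q$ on $[-\ell_\e,0]$ as the inverse of $s\mapsto-\int_s^\theta\vp'/\sqrt{2P}$, and let $q=s_\e$ on $(-\infty,-\ell_\e]$. Then $q\in C^1$ and $q(0)=\theta$. On $(-\ell_\e,0)$ the function $q$ is of class $C^2$, with
\[
\vp(q)'=\sqrt{2P(q)},\qquad\vp(q)''=-f(q)+\e\,\frac{G'(q)}{\vp'(q)} .
\]

\vskip .1cm
{\it Step 2. The differential inequality.} Let $w=q(d/\e)$ on $D\cap\{d\le0\}$, and write $\mathcal Lw=w_t-\Delta\vp(w)-\e^{-2}f(w)$. Where $-\e\ell_\e<d<0$, we have $|d|\le C\sqrt\e$, so $d$ is smooth there and
\[
\mathcal Lw=\frac1{\e\vp'(w)}\Big[\sqrt{2P(w)}\,\big(d_t-\vp'(w)\Delta d\big)-G'(w)\Big].
\]
This is positive by \eqref{Gineq}, compactness, and the bound $|\sqrt P-\sqrt W|\le C\sqrt\e$ on $[s_\e,\theta]$.

\vskip .1cm
{\it Step 3. Comparison.} We have $u^\e<w$ on $\{d=0\}$, and also on $\partial_pD\cap\{d\le0\}$, since $s_\e>\alpha_k+\e$. Suppose that $u^\e<w$ fails somewhere in $D\cap\{d\le0\}$, and take a contact point with the smallest time. If $d>-\e\ell_\e$ at this point, then $\mathcal Lw\le\mathcal Lu^\e=0$ there, contrary to Step 2.

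Otherwise $u^\e=s_\e$, $u^\e_t\ge w_t=0$ and $\nabla u^\e=\nabla w=0$ at the contact point. At that time, $u^\e\le s_\e$ on $\{d\le-\e\ell_\e\}$. Near the point, this set is either a full neighborhood or one side of a smooth hypersurface. So $D^2u^\e\xi\cdot\xi\le0$ for all $\xi$ in an open half-space, and hence for all $\xi$. This gives $0\le u^\e_t-\Delta\vp(u^\e)=\e^{-2}f(s_\e)<0$, a contradiction.

Therefore $u^\e<s_\e$ on $D\cap\{d\le-C\sqrt\e\}$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem_ball}
There is $\kappa>0$ with the following property. Let $0\le k<n$, $0<R\le1$ and $t_1\ge0$. If $u^\e(\cdot,t_1)\le\alpha_k+\e$ in $\overline B_R(x_0)$ for small $\e$, then $\ow\le m_k$ in $B_{R/2}(x_0)\times(t_1,t_1+\kappa R^2)$.
\end{lem}

\begin{proof}
Take $l=n$, a strict upper bound $\theta>\alpha_n$ for the family, and $\kappa$ with $1/(4\kappa)=1+2(N-1)\max_{[\alpha_0,\theta]}\vp'$. On $D=\overline B_R(x_0)\times[t_1,t_1+\kappa R^2]$ let
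\[
d=|x-x_0|-\frac{3R}4+\frac{t-t_1}{4\kappa R}.
\]
Then $d>0$ on the lateral boundary. On $\{d=0\}$ we have $|x-x_0|\ge R/2$, so $d_t-\vp'(s)\Delta d\ge1$. Lemma \ref{lem_barrier} applies with $G(s)=M(s)-m_k-\delta(1+s-\alpha_k)$ and a small $\delta>0$.
\end{proof}

\subsection{Propagation of the interfaces}

\begin{lem}\label{lem_prop}
The function $\ow$ satisfies \eqref{sub1} and \eqref{sub2} in $Q$. If $u^\e(\cdot,0)=u_0$ for all $\e$, then $\ow$, extended by $\lceil u_0\rceil$ at $t=0$, is a $Z$-sub-solution.
\end{lem}

\begin{proof}
Let $\psi$ be a test function at $z_0$, and let $\ow(z_0)=m_l$. For the level $m_0$, $\psi$ has a local minimum at $z_0$ and there is nothing to prove. We thus consider a level $m_{k+1}$ with $0\le k<l$, so that $\ow\le m_k$ on $\{\psi<0\}$ near $z_0$.

\vskip .1cm
{\it Step 1. Proof of \eqref{sub2}.} Suppose that $\nabla\psi=0$, $D^2\psi=0$ and $\psi_t>0$ at $z_0$. For small $R$ and $t_1=t_0-\kappa R^2/2$, we have $\psi(\cdot,t_1)=-\psi_t(z_0)\kappa R^2/2+O(R^3)<0$ on $\overline B_R(x_0)$. By \eqref{improve} and Lemma \ref{lem_ball}, $\ow(z_0)\le m_k$. This is a contradiction.

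\vskip .1cm
{\it Step 2. Proof of \eqref{sub1}.} Let $\nabla\psi(z_0)\neq0$, and add $|z-z_0|^4$ to $\psi$. Let $d(\cdot,t)$ be the signed distance to $\{\psi(\cdot,t)=0\}$, with the sign of $\psi$. It is smooth near $z_0$, and at this point
\[
c:=d_t=\frac{\psi_t}{|\nabla\psi|},\qquad h:=\Delta d=\frac{\cM(\nabla\psi,D^2\psi)}{|\nabla\psi|}.
\]
Since $(m_{k+1})_-=m_k$, we have to show that $c\le\lambda_{kl}h$, with $\lambda_{kl}$ as in \eqref{lkl}. If not, the function
\[
S(s)=\int_{\alpha_k}^s\sqrt{2W}\,(c-\vp'h)
\]
satisfies $S(\alpha_l)>0=S(\alpha_k)$. Let $j$ be the largest index in $\{k,\dots,l\}$ which minimizes $S(\alpha_j)$. Then $j<l$, and $S(\alpha_i)>S(\alpha_j)$ for $j<i\le l$. Fix $\theta\in(\alpha_l,\alpha_{l+1})$. For a small $\delta>0$, the function
\[
G(s)=S(s)-S(\alpha_j)-\delta(1+s-\alpha_j),\qquad\alpha_j\le s\le\theta,
\]
has the signs required in Lemma \ref{lem_barrier}, with $j$ in place of $k$. The inequality in \eqref{Gineq} holds at $z_0$ with margin $\delta$. It therefore holds throughout a small cylinder $D\subset Q$ centered at $z_0$.

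We take $D$ so small that $\ow\le m_l$ in $D$. Then $u^\e<\theta$ in $D$ for small $\e$, by \eqref{improve}. On the compact set $\partial D\cap\{\ow\ge m_{k+1}\}$ we have $\psi>0$, hence $d>\eta$ for some $\eta>0$. Thus $\ow\le m_k\le m_j$ on $\partial_pD\cap\{d\le\eta\}$, and \eqref{improve} gives $u^\e\le\alpha_j+\e$ there. Lemma \ref{lem_barrier}, applied to $d-\eta$, yields $\ou(z_0)\le\alpha_j$. This contradicts $\ow(z_0)=m_l>m_j$.

\vskip .1cm
{\it Step 3. The initial value.} It remains to check the upper semicontinuity at a point $(x_0,0)$ with $\lceil u_0(x_0)\rceil=m_k$, $k<n$. There are $R\le1$ and $s_0\in(\alpha_k,\beta_{k+1})$ such that $u_0\le s_0$ in $B_{2R}(x_0)$. By Lemma \ref{lem_gen}, $u^\e(\cdot,\e^{3/2})\le\alpha_k+\e$ in $\overline B_R(x_0)$. The family $u^\e(x,t+\e^{3/2})$ has the same upper limit in $Q$ as $u^\e$. Applying Lemma \ref{lem_ball} to it with $t_1=0$, we find $\ow\le m_k$ in $B_{R/2}(x_0)\times(0,\kappa R^2)$.
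\end{proof}

\subsection{Proof of Theorem \ref{thm_AC}}

Let $u^{\e,c}$ solve $(AC^\e)$ with initial value $u_0+c$. Lemma \ref{lem_prop} and its lower counterpart provide a $Z$-sub-solution $\ow^c$ and a $Z$-super-solution $\uw^c$, equal to $\lceil u_0+c\rceil$ and $\lfloor u_0+c\rfloor$ at $t=0$. We have $\lceil s\rceil\le\lfloor s'\rfloor$ for $s<s'$, and $u_0$ is uniformly continuous. Hence the initial values $\lceil u_0+c\rceil$ and $\lfloor u_0+c'\rfloor$ satisfy \eqref{init} whenever $c<c'$. Theorem \ref{thm_comp} and \eqref{sandwich} give
\[
\uw^c\le\ow^c\le\uw^{c'}\qquad\text{for }c<c' .
\]
Put $w^+=\inf_{c>0}\ow^c$ and $w^-=\sup_{c<0}\uw^c$. At $t=0$ they equal $\lceil u_0\rceil$ and $\lfloor u_0\rfloor$. By Theorem \ref{thm_comp}, any $Z$-sub-solution equal to $\lceil u_0\rceil$ at $t=0$ lies below every $\uw^c$ with $c>0$, and hence below $w^+$.

In view of \eqref{sandwich}, the argument for \eqref{diag} provides $\e_j\downarrow0$ such that
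\[
w^+-1/j\le M(u^{\e_j,1/j})\le\ow^{2/j}+1/j\qquad\text{on }\T^N\times[1/j,j].
\]
The upper and lower limits of $u^{\e_j,1/j}$ in $Q$ are therefore $M^{-1}(w^+)$ and $M^{-1}((w^+)_*)$. For this family, $\ow=w^+$ and $\uw=(w^+)_*$. By Lemma \ref{lem_prop} and its lower counterpart, $w^+$ is a $Z$-solution. The same reasoning applies to $w^-$, which proves (i).

The function $w^+-w^-$ is upper semicontinuous and takes finitely many values, so $\Gamma$ is closed. Outside $\Gamma$, the function $w^+=w^-$ is continuous and hence locally constant. Since $w^-\le\uw^0\le\ow^0\le w^+$, assertion (ii) follows from \eqref{sandwich}.

Finally, for $c<c'$, Theorem \ref{thm_comp} shows that the function $w^+$ for $u_0+c$ lies below the function $w^-$ for $u_0+c'$. As in Step 3 of Section \ref{sec_visc_proof}, the open intervals with endpoints $\int_Qe^{-t}w^\pm$ are then pairwise disjoint as $c$ varies. This proves (iii). \hfill\qed

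\section*{Appendix: An example of non-uniqueness}

We give a Lipschitz initial function whose level curves focus onto a grid. The crossings of the grid can afterwards be resolved by curvature in more than one way. Let $N=2$ and
\[
F(r,p,X)=r|p|_1+r^+\,\cM(p,X)^+,
\]
where $|p|_1=|p_1|+|p_2|$ and $r^+=\max\{r,0\}$. Conditions \eqref{F1}--\eqref{F3} hold.

The zero set of $\sin(2\pi x_1)\sin(2\pi x_2)$ divides $\T^2$ into four squares of side $1/2$. Let $g$ be the distance to this set, taken with the sign of the product. It is $1$-Lipschitz for the norm $|\cdot|_\infty$. On a square with center $x_c$ we have $|g|=1/4-|x-x_c|_\infty$. With $t_*=1/8$, define
\[
U=V=\max\Big\{-1,\min\Big\{1,\frac{g(x)}{t_*-t}\Big\}\Big\}\qquad\text{for }0\le t<t_*,
\]
and let $u_0=U(\cdot,0)$. For $t\ge t_*$ both functions take only the values $\pm1$. We let $V=-1$ exactly where $g\le0$, and $U=-1$ exactly where
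\[
g(x)<0\quad\text{and}\quad\chi(x,t):=|x-x_c|^2-\frac18+\frac{t-t_*}2<0 .
\]
Then $U$ is upper semicontinuous and $V$ is lower semicontinuous.

\vskip .1cm
{\it $U$ is an entropy sub-solution.} Only the levels $k\in(-1,1]$ need to be tested. Let $\psi$ be a test function at $(x_0,t_0)$. For $t\le t_*$ we have $\{U\ge k\}=\{g\ge k(t_*-t)\}$.

Suppose first that $t_0\le t_*$. If $k>0$, this set contains the points $(x_0+s\xi,t_0-s)$, for small $s>0$ and some $\xi$ with $|\xi|_\infty\le k$. Indeed, we may take $\xi=0$ or move towards the center of a positive square. If $k\le0$, the same is true for every $\xi$ with $|\xi|_\infty\le|k|$. Each such $\xi$ gives $\psi_t\le\xi\cdot\nabla\psi$. In both cases $\psi_t\le k|\nabla\psi|_1$, which implies \eqref{sub1} and \eqref{sub2}.

If $t_0>t_*$, then $U(x_0,t_0)=1$ and $\oF(k,1,p,X)\ge\frac14\cM(p,X)^+$. When $g(x_0)\ge0$ or $\chi(x_0,t_0)>0$, we have $U(x_0,t)=1$ for $t$ near $t_0$, so $\psi_t=0$. Otherwise $\psi$ has a local minimum on $\{\chi\ge0\}$ at a boundary point of this set. Then there is $\nu\ge0$ such that $\psi_t=\nu/2$, $\nabla\psi=2\nu(x_0-x_c)$, and $D^2\psi\,\xi\cdot\xi\ge2\nu|\xi|^2$ for $\xi\perp x_0-x_c$. Hence $\psi_t\le\frac14\cM(\nabla\psi,D^2\psi)$ if $\nabla\psi\neq0$, and $\psi_t=0$ if $D^2\psi=0$.

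\vskip .1cm
{\it $V$ is an entropy super-solution.} For $l\in[-1,1)$ we have $\{V\le l\}=\{g\le l(t_*-t)^+\}$. If $t_0\le t_*$, the argument above applied to $-g$ gives $\psi_t\ge l|\nabla\psi|_1$. If $t_0>t_*$, then $V(x_0,t_0)=-1$ and $\psi_t=0$. In both cases
\[
\psi_t\ge\tfrac12\big(V(x_0,t_0)+l\big)|\nabla\psi|_1 .
\]
It remains to see that the curvature term does not contribute to $\oF$. This is clear for $l\le0$. For $l>0$, the point $x_0$ is the midpoint of a segment, parallel to an axis, which is contained in $\{V(\cdot,t_0)\le l\}$. Along it $\psi$ has a local maximum at $x_0$. Since $N=2$, we get $\cM(\nabla\psi,D^2\psi)\le0$ whenever $\nabla\psi\neq0$.

\vskip .1cm
By Theorem \ref{thm_visc}, $u^+\ge U$ and $u^-\le V$. For $t\ge3/8$ we have $U\equiv1$, whereas $V=-1$ on half of the torus. Thus $u_0$ is not regular.

\begin{thebibliography}{99}

\bibitem{BBS} G. Barles, L. Bronsard and P. E. Souganidis, Front propagation for reaction-diffusion equations of bistable type, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 9 (1992), 479--496.

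\bibitem{BG} G. Barles and C. Georgelin, A simple proof of convergence for an approximation scheme for computing motions by mean curvature, SIAM J. Numer. Anal. 32 (1995), 484--500.

\bibitem{BP} G. Barles and B. Perthame, Discontinuous solutions of deterministic optimal stopping time problems, RAIRO Mod\'el. Math. Anal. Num\'er. 21 (1987), 557--579.

\bibitem{BSS} G. Barles, H. M. Soner and P. E. Souganidis, Front propagation and phase field theory, SIAM J. Control Optim. 31 (1993), 439--469.

\bibitem{BS} G. Barles and P. E. Souganidis, A new approach to front propagation problems: theory and applications, Arch. Rational Mech. Anal. 141 (1998), 237--296.

\bibitem{Br} Y. Brenier, $L^2$ formulation of multidimensional scalar conservation laws, Arch. Ration. Mech. Anal. 193 (2009), 1--19.

\bibitem{CGG} Y.-G. Chen, Y. Giga and S. Goto, Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations, J. Differential Geom. 33 (1991), 749--786.

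\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{EFHPS} P. El Kettani, T. Funaki, D. Hilhorst, H. Park and S. Sethuraman, Singular limit of an Allen-Cahn equation with nonlinear diffusion, arXiv:2112.13081.

\bibitem{ESS} L. C. Evans, H. M. Soner and P. E. Souganidis, Phase transitions and generalized motion by mean curvature, Comm. Pure Appl. Math. 45 (1992), 1097--1123.

\bibitem{ES} L. C. Evans and J. Spruck, Motion of level sets by mean curvature. I, J. Differential Geom. 33 (1991), 635--681.

\bibitem{Giga2001} Y. Giga, Shocks and very strong vertical diffusion, RIMS K\^oky\^uroku 1210 (2001).

\bibitem{Giga2002} Y. Giga, Viscosity solutions with shocks, Comm. Pure Appl. Math. 55 (2002), 431--480.

\bibitem{Giga2006} Y. Giga, Surface Evolution Equations. A Level Set Approach, Birkh\"auser, Basel, 2006.

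\bibitem{Je} R. L. Jerrard, Singular limits of scalar Ginzburg-Landau equations with multiple-well potentials, Adv. Differential Equations 2 (1997), 1--38.

\bibitem{Kr} S. N. Kruzhkov, First order quasilinear equations in several independent variables, Math. USSR Sb. 10 (1970), 217--243.

\bibitem{Sa} O. Savin, Regularity of flat level sets in phase transitions, Ann. of Math. 169 (2009), 41--78.

\bibitem{TG} Y.-H. Tsai and Y. Giga, A numerical study of anisotropic crystal growth with bunching under very singular vertical diffusion, UCLA CAM Report 03-16 (2003).

\bibitem{TGO} Y.-H. R. Tsai, Y. Giga and S. Osher, A level set approach for computing discontinuous solutions of Hamilton-Jacobi equations, Math. Comp. 72 (2003), 159--181.

\end{thebibliography}

\end{document}
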